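\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{On the structure of the tetraquark $X(6900)$ from the nuclear distortion of its $J/\psi J/\psi$ and $J/\psi\psi(2S)$ mass spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $X(6900)$--nucleon absorption cross section was recently proposed as a probe of the structure of this state, in a model where it always leaves the nucleus before decaying. Near the photoproduction threshold, however, its decay length is only 5--11 fm. We include decays inside the nucleus, absorption of the daughter charmonia and interference with the continuum. For a width of 168 MeV, a molecule with a cross section of 21.2 mb then imitates a long-lived state with 14.9 mb and would be mistaken for a compact--molecular hybrid. We derive three results that address this problem. First, the area between the nuclear and the rescaled proton mass spectra obeys a sum rule from which the continuum drops out. Second, for an isolated resonance, the areas in the two decay channels and the ratio of the partial widths determine the cross section with no input on the total width, the decay law or the production cross section. For uniform $^{12}$C and $^{184}$W nuclei and the scenarios proposed so far, the remaining model interval is below 0.34 and 0.59 mb. The scenarios also stay separated for diffuse densities. Third, for overlapping resonances with unknown phases, we obtain the optimal bound that follows from the area and the proton spectrum.
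\end{abstract}

\section*{1. Preamble}

The $X(6900)$ was found by LHCb in the di-$J/\psi$ mass spectrum [1] and confirmed by ATLAS and CMS [2, 3]. It is now seen to interfere with two neighbors, $X(6600)$ and $X(7100)$ [4], and the angular data favor $J^{PC}=2^{++}$ [5]. It also decays to $J/\psi\psi(2S)$. ATLAS gives $R=1.08\pm0.20^{+0.40}_{-0.17}$ for the ratio of this partial width to the di-$J/\psi$ one [6]. The total width depends on how interference is treated: the two LHCb fits have central values of 80 and 168 MeV, and the latest CMS di-$J/\psi$ fit has 135 MeV. Whether the state is a compact tetraquark or a molecule of two charmonia is still debated.

Paryev [7] proposed to decide this question by photoproduction on nuclei at photon energies of 30--40 GeV. He estimated the $X(6900)$--nucleon absorption cross section as
\begin{equation}
\sigma_X=\left\{\begin{array}{ll}
10.0~{\rm mb} & \mbox{for a compact state},\\
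15.6~{\rm mb} & \mbox{for a 50\%--50\% hybrid},\\
21.2~{\rm mb} & \mbox{for a $J/\psi\psi(3770)$ molecule},
\end{array}\right.
\label{scen}
\end{equation}
and found that the yields from heavy nuclei differ by 20--30\% between adjacent scenarios. He also noted that the decay length is about 5 or 11 fm for the two LHCb widths. Because the width is poorly known, he neglected decays inside the nucleus. These lengths are comparable to a nuclear radius, and two $J/\psi$ mesons are absorbed much less than the proposed molecule. The neglected effect therefore imitates a change of structure.

The modification of resonance widths in nuclei is an old subject [8]. Boreskov, Kondratyuk, Krivoruchenko and Koch [9] showed that the production amplitude has two interfering components, from decays inside and outside the nucleus. They considered coherent production and non-interacting decay products. The recent Glauber study of vector mesons [10] likewise omits the interactions of the decay products. The role of the resonance lifetime in nuclear absorption was examined in Ref. [11], and the ambiguity of fits with interfering resonances in Ref. [12].

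We start from the eikonal amplitude of Ref. [9], adapted to incoherent production and to absorbed daughters. Our aim is to extract $\sigma_X$ without knowing the width or the interference phases. This is possible because the two observed decay channels are absorbed very differently, so that they provide two reference cross sections with which $\sigma_X$ can be compared. To our knowledge, the sum rule (\ref{area}), the two-channel rule (\ref{lever}) with its limits (\ref{rgen}) and (\ref{runi}), and the bound (\ref{opt}) are new. The last of these rests on Robinson's minimum-delay theorem [13], which comes from signal analysis.

\section*{2. Formalism: Photoproduction with decays inside the nucleus}

A four-quark system is created at a point ${\bf x}$ and moves with momentum $p$ along the beam direction ${\bf e}$. The nucleon density $\rho$ is bounded and normalized to $A$. Its integral along a complete straight line is at most $T_0$. We define
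\begin{equation}
t(l)=\int_0^l\rho({\bf x}+l'{\bf e})\,dl',\qquad T=t(\infty),\qquad u(l)=T-t(l),
\end{equation}
\begin{equation}
\langle F\rangle=\frac1A\int d^3x\,\rho({\bf x})F({\bf x}),\qquad S(\sigma)=\langle e^{-\sigma T}\rangle .
\end{equation}
The effective nucleon number $I_V$ of Ref. [7] corresponds to $AS(\sigma_X)$.

We label the $J/\psi J/\psi$ and $J/\psi\psi(2S)$ channels by $i=1,2$. The absorption cross section $\sigma_i$ of a pair is the sum of those of its two mesons. We put $\sigma_{21}=\sigma_2-\sigma_1>0$ and $S_i=S(\sigma_i)$. A hat denotes a cross section that includes the real part of the forward amplitude, $\hat\sigma=\sigma(1-i\alpha)$, with $\alpha$ arbitrary.

The model consists of three assumptions.
\begin{enumerate}
\item[(a)] As in Ref. [7], production is incoherent, the photon is not shadowed, the paths are straight, and the average over Fermi motion factorizes from the absorption. Elastic deflections and channel-changing collisions are ignored.
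\item[(b)] A pair is emitted at a point. That is, its coupling is independent of the pair mass $M$ once phase space is factored out, as in a constant-width Breit--Wigner fit.
\item[(c)] Before the decay, the system has a single cross section $\sigma_X$. We relax this at the end of the section.
\end{enumerate}

Let $m$ be the $X(6900)$ mass and $q=(M^2-m^2)/2p$. The state $\phi$ of the undecayed system and the pair amplitudes $\chi_i$ obey
\begin{equation}
\frac{d\phi}{dl}=-\Big(iH+\frac{\hat\sigma_X\rho}{2}\Big)\phi,\qquad
\frac{d\chi_i}{dl}=-\Big(iq+\frac{\hat\sigma_i\rho}{2}\Big)\chi_i+W_i\phi .
\label{eik}
\end{equation}
Here $H$ is the non-Hermitian vacuum mass operator in the units of $q$, and $W_i$ is the decay coupling. The initial value $\chi_i(0)=B_i$ is the amplitude of the directly produced continuum. The amplitudes are vectors in the space of helicities and partial waves, so both coherent and incoherent backgrounds are covered.

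The vacuum emission amplitude is $a_i(l)=W_ie^{-iHl}\phi(0)$. We require only that it be integrable and square integrable, so it may describe any number of interfering resonances. A single Breit--Wigner resonance has
\begin{equation}
a_i(l)=g_ie^{-l/2\lambda},\qquad \lambda=p/(m\Gamma).
\label{bw}
\end{equation}
Solving Eq. (\ref{eik}) and taking the limit of $e^{iql}\chi_i$ at large $l$ gives the amplitudes on a proton and in the nucleus:
\begin{equation}
{\cal A}_i^p=B_i+\int_0^\infty a_i(l)e^{iql}dl,\qquad
{\cal A}_i^A=e^{-\hat\sigma_iT/2}\Big[B_i+\int_0^\infty a_i(l)f_i(l)e^{iql}dl\Big],
\label{amp}
\end{equation}
where $f_i(l)=\exp[-(\hat\sigma_X-\hat\sigma_i)t(l)/2]$. After the phase-space and Fermi-motion factors are divided out, the spectra per nucleon are
\begin{equation}
N_i^p(q)=\|{\cal A}_i^p\|^2,\qquad N_i^A(q)=\langle\|{\cal A}_i^A\|^2\rangle .
\end{equation}
The integrals in Eq. (\ref{amp}) vanish at large $|q|$. For $B_i\ne0$, therefore, $N_i^A/N_i^p\to S_i$: the wings of the spectra measure $S_i$, and hence $\sigma_i$. Our observable is the area
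\begin{equation}
D_i=\lim_{\Lambda\to\infty}\frac1{2\pi}\int_{-\Lambda}^{\Lambda}\big[S_iN_i^p(q)-N_i^A(q)\big]dq .
\end{equation}

\medskip
\noindent{\it The area rule.} For any density, line shape, continuum and real parts,
\begin{equation}
D_i=(\sigma_X-\sigma_i)J_i,\qquad J_i=\int_0^\infty E_i(l)k_i(l)\,dl,
\label{area}
\end{equation}
where
\begin{equation}
E_i(l)=\int_l^\infty\|a_i(l')\|^2dl',\qquad
k_i(l)=\big\langle\rho({\bf x}+l{\bf e})\,e^{-\sigma_Xt(l)-\sigma_iu(l)}\big\rangle .
\end{equation}
The function $E_i(l)$ is the vacuum yield emitted beyond the distance $l$. Since $J_i>0$ whenever $a_i\neq0$, the sign of the area is the sign of $\sigma_X-\sigma_i$.

To prove this, expand the squares in Eq. (\ref{amp}). The terms $\|B_i\|^2$ cancel in $N_i^A-S_iN_i^p$. The terms linear in $B_i$ give
\[
2\,{\rm Re}\,B_i^\dagger\int_0^\infty w(l)e^{iql}dl,\qquad w(l)=a_i(l)\big\langle e^{-\sigma_iT}[f_i(l)-1]\big\rangle .
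\]
Their integral over $|q|<\Lambda$ is $4\,{\rm Re}\,B_i^\dagger\int_0^\infty [w(l)/l]\sin(\Lambda l)\,dl$. Because $t(l)\le\min(\rho_{\max}l,T_0)$, we have $|f_i-1|\le Cl$, so $w/l$ is integrable. The integral thus tends to zero by the Riemann--Lebesgue lemma. Parseval's identity, applied to the remaining terms, gives
\begin{equation}
D_i=\int_0^\infty\|a_i(l)\|^2\big\langle e^{-\sigma_iT}-e^{-\sigma_Xt(l)-\sigma_iu(l)}\big\rangle dl .
\label{area2}
\end{equation}
The average in Eq. (\ref{area2}) vanishes at $l=0$, and its derivative is $(\sigma_X-\sigma_i)k_i(l)$. Integration by parts gives Eq. (\ref{area}).

\medskip
\noindent{\it The two-channel rule.} Suppose that both channels are fed by one state, so that $\|a_2(l)\|^2=R\|a_1(l)\|^2$. The decay law need not be exponential. Then $J_2=rRJ_1$, where
\begin{equation}
r=\frac{\int_0^\infty E_1k_2\,dl}{\int_0^\infty E_1k_1\,dl}.
\label{rdef}
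\end{equation}
Eliminating $J_1$ between the two equations (\ref{area}), we obtain
\begin{equation}
\sigma_X=\sigma_1+\sigma_{21}\,\frac{rRD_1}{rRD_1-D_2}.
\label{lever}
\end{equation}
The denominator equals $\sigma_{21}J_2>0$. The production strength has cancelled. The decay law survives only in $r$, and $r$ is confined to limits that do not depend on it. For every density with $\rho(-{\bf x})=\rho({\bf x})$,
\begin{equation}
e^{-\sigma_{21}T_0/2}\le r\le1 .
\label{rgen}
\end{equation}
For a uniform sphere of any radius and density,
\begin{equation}
\frac{S_2}{S_1}\le r\le\frac{\sigma_1(1-S_2)}{\sigma_2(1-S_1)} .
\label{runi}
\end{equation}

We first prove (\ref{rgen}). Its upper limit follows from $k_2\le k_1$. For the lower limit, let $v$ be the thickness upstream of the production point, so that $u+v\le T_0$. In
\[
k_i(l)=\frac1A\int d^3x\,\rho({\bf x})\rho({\bf x}+l{\bf e})e^{-\sigma_Xt}e^{-\sigma_iu}
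\]
substitute ${\bf x}\to-{\bf x}-l{\bf e}$. This exchanges $u$ and $v$ and preserves all other factors. We may therefore replace $e^{-\sigma_iu}$ by
\[
e^{-\sigma_i(u+v)/2}\cosh[\sigma_i(u-v)/2].
\]
When $\sigma_1$ is replaced by $\sigma_2$, the hyperbolic cosine does not decrease, and the exponential is multiplied by at least $e^{-\sigma_{21}T_0/2}$. Hence $k_2(l)\ge e^{-\sigma_{21}T_0/2}k_1(l)$ for every $l$, which proves (\ref{rgen}).

Now take a sphere of radius $R_A$ and density $\rho_0$. The probability that the distance to the exit exceeds $L$ is the fractional overlap of two such spheres displaced by $L$. Differentiating it gives the distribution of this distance,
\begin{equation}
P(L)=\frac{3}{4R_A}\Big(1-\frac{L^2}{4R_A^2}\Big),\qquad 0\le L\le2R_A ,
\end{equation}
with $P=0$ for larger $L$. Consequently
\begin{equation}
k_i(l)=\rho_0e^{-\sigma_X\rho_0l}h_i(l),\qquad h_i(l)=\int_0^\infty P(l+z)e^{-\sigma_i\rho_0z}dz .
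\end{equation}
We use Chebyshev's integral inequality in the following form: multiplying a positive weight by a non-increasing factor cannot lower the mean of a non-increasing function, nor raise the mean of a non-decreasing one.

The ratio $h_2(l)/h_1(l)$ is the mean of the decreasing function $e^{-\sigma_{21}\rho_0z}$ with the weight $P(l+z)e^{-\sigma_1\rho_0z}$. Passing to $l'>l$ multiplies this weight by $P(l'+z)/P(l+z)$. This factor is non-increasing in $z$, because $\ln P$ is concave. Thus $h_2/h_1$ is non-decreasing in $l$.

By Eq. (\ref{rdef}), $r$ is the mean of $h_2/h_1$ with the weight $h_1(l)$ times the non-increasing factor $E_1(l)e^{-\sigma_X\rho_0l}$. A second use of the inequality gives
\[
\frac{h_2(0)}{h_1(0)}\le r\le\frac{\int h_2\,dl}{\int h_1\,dl}.
\]
Since $h_i(0)=S_i$ and $\int h_i\,dl=(1-S_i)/(\sigma_i\rho_0)$, this is (\ref{runi}). The lower limit is approached as $\lambda\to0$, and the upper one as $\lambda\to\infty$ and $\sigma_X\to0$. Neither can be improved without information on the resonance.

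For $\sigma_1<\sigma_X<\sigma_2$ we have $D_1>0>D_2$, and the fraction in Eq. (\ref{lever}) is a logistic function of $\ln r$. Over an interval of length $\ell$, the logistic function changes by at most $\tanh(\ell/4)$. Limits $r_-\le r\le r_+$ therefore confine $\sigma_X$ to an interval of length
\begin{equation}
\delta\sigma_X\le\sigma_{21}\tanh\Big(\frac14\ln\frac{r_+}{r_-}\Big).
\label{width}
\end{equation}
If $D_i=0$, then $\sigma_X=\sigma_i$ regardless of $r$.

\medskip
\noindent{\it Overlapping resonances and unknown phases.} If the $X(6600)$ and $X(7100)$ contribute, the two channels have different emission profiles. Equation (\ref{area}) still holds, but the proton spectrum does not fix $E_i(l)$, because the phase of the amplitude is not measured. It does fix the smallest possible $E_i(l)$.

Consider a channel with $B_i\ne0$ and $N_i^p(q)>0$ for all $q$. Define $c$ and $o_i$ from the proton spectrum alone by
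\begin{equation}
\ln\frac{N_i^p(q)}{\|B_i\|^2}=\int_{-\infty}^\infty c(l)e^{iql}dl,
\end{equation}
\begin{equation}
O(q)=\|B_i\|\exp\int_0^\infty c(l)e^{iql}dl=\|B_i\|+\int_0^\infty o_i(l)e^{iql}dl .
\end{equation}
This is the standard Wiener--Hopf factorization [14], and $\|B_i\|^2$ is the measured value of $N_i^p$ in the wings. The function $c$ is integrable by the Wiener--L\'evy theorem, and it is square integrable by Parseval's identity. The exponential series shows that $o_i$ has both properties too. Since $c(-l)=c(l)^*$, we have $|O|^2=N_i^p$. Thus $O$ is itself an admissible amplitude for the measured spectrum, the one of minimum phase.

Let $D_i^{\min}(\sigma)$ be the right-hand side of Eq. (\ref{area2}) with $a_i\to o_i$ and $\sigma_X\to\sigma$. For a non-constant spectrum it increases strictly with $\sigma$, and it vanishes at $\sigma=\sigma_i$. Let $\sigma_i^*$ solve $D_i^{\min}(\sigma_i^*)=D_i$. Then
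\begin{equation}
\sigma_i<\sigma_X\le\sigma_i^*\quad\mbox{if }D_i>0,\qquad
\sigma_i^*\le\sigma_X<\sigma_i\quad\mbox{if }D_i<0 .
\label{opt}
\end{equation}
If there is no root, only the inequality involving $\sigma_i$ remains. For $D_1>0>D_2$, the two channels together give $\sigma_2^*\le\sigma_X\le\sigma_1^*$. The limit $\sigma_i^*$ is optimal: the amplitude $O$ with $\sigma_X=\sigma_i^*$ reproduces both the proton spectrum and the area.

The proof uses Robinson's inequality
\begin{equation}
E_i(l)\ge E_i^{\min}(l)\equiv\int_l^\infty|o_i(l')|^2dl',\qquad l>0,
\label{rob}
\end{equation}
which we derive in the form needed here, with a vector amplitude and a continuum. The vector $\Theta={\cal A}_i^p/O$ is bounded and analytic for ${\rm Im}\,q>0$ and has unit norm for real $q$. Multiplication by $\Theta$ therefore acts on functions of $l$ as a causal, norm-preserving filter. By causality, the output on $(0,l)$ depends only on the input on $(0,l)$, so its norm there cannot exceed that of the input. The total norms are equal, so on $(l,\infty)$ the norm of the output is at least that of the input.

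Apply this to the input with Fourier transform $O/(1-i\varepsilon q)$, whose output has the transform ${\cal A}_i^p/(1-i\varepsilon q)$. The constant terms correspond to multiples of $\varepsilon^{-1}e^{-l'/\varepsilon}$, whose norm on $(l,\infty)$ vanishes as $\varepsilon\to0$. The other terms converge in the mean square to $o_i$ and $a_i$. This proves (\ref{rob}).

Since $k_i\ge0$, Eqs. (\ref{area}) and (\ref{rob}) show that $D_i\ge D_i^{\min}(\sigma_X)$ for $\sigma_X>\sigma_i$, with the reverse inequality for $\sigma_X<\sigma_i$. The monotonicity of $D_i^{\min}$ then gives (\ref{opt}).

\medskip
\noindent{\it A coherent compact--molecular mixture.} Finally we drop assumption (c). Let $\phi$ have finitely many components, which $H$ mixes arbitrarily and which all decay eventually. Let the Hermitian part of $\hat\sigma_X$ be
\begin{equation}
\Sigma=\sigma^{4c}(1-\Pi)+\sigma^{\rm mol}\Pi,\qquad \sigma_1\le\sigma^{4c}<\sigma^{\rm mol}\le\sigma_2,
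\end{equation}
where $\Pi$ projects on the molecular components. This includes a state that is born compact and expands in flight. We assume that the branching fractions $b_i$ do not depend on the configuration, $W_i^\dagger W_i=b_iG$ with $G=i(H-H^\dagger)$. Thus $R=b_2/b_1$.

The continuum drops out of $D_i$ as before, since the medium changes the emission amplitude by $O(l)$ at small $l$. Parseval's identity gives
\[
D_i=b_i\Big[S_i\|\phi(0)\|^2-\Big\langle\int_0^\infty\phi^\dagger G\phi\,e^{-\sigma_iu}dl\Big\rangle\Big].
\]
From Eq. (\ref{eik}),
\[
\frac{d}{dl}\big(\|\phi\|^2e^{-\sigma_iu}\big)=-\phi^\dagger\big[G+\rho(\Sigma-\sigma_i)\big]\phi\,e^{-\sigma_iu}.
\]
Integrating this identity over $l$, we find
\begin{equation}
D_i=b_i\Big\langle\int_0^\infty\rho\,\phi^\dagger(\Sigma-\sigma_i)\phi\,e^{-\sigma_iu}dl\Big\rangle .
\label{mix}
\end{equation}
Define the mean molecular probability during the passage,
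\begin{equation}
\bar\beta^2=\frac{\big\langle\int\rho\,\phi^\dagger\Pi\phi\,e^{-\sigma_1u}dl\big\rangle}{\big\langle\int\rho\,\|\phi\|^2e^{-\sigma_1u}dl\big\rangle}.
\end{equation}
Equation (\ref{mix}) then reproduces Eq. (\ref{lever}) with $\sigma_X$ replaced by $(1-\bar\beta^2)\sigma^{4c}+\bar\beta^2\sigma^{\rm mol}$. Now $r$ is the mean of $e^{-\sigma_{21}u}$ with the non-negative weight $\rho\,\phi^\dagger(\sigma_2-\Sigma)\phi\,e^{-\sigma_1u}$. Hence $e^{-\sigma_{21}T_0}\le r\le1$ for any density. Inside a uniform sphere $\phi$ depends only on $l$, so $r$ is a mean of $h_2/h_1$ and
\begin{equation}
S_2/S_1\le r\le1 .
\label{rmix}
\end{equation}
The probability-weighted cross section assumed in Ref. [7] is thus what the two-channel rule measures, provided that the probability is understood as the in-medium average $\bar\beta^2$.

\section*{3. Numerical results and discussion}

For a uniform sphere and the resonance (\ref{bw}), all quantities have closed forms. The numbers below are direct evaluations of these forms. We have $T_0=2\rho_0R_A$ and $S(\sigma)=\Phi(\sigma T_0)$, where
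\begin{equation}
\Phi(x)=\int_0^{2R_A}P(L)e^{-xL/2R_A}dL=\frac{3}{2x}\Big\{1-\frac{2}{x^2}\big[1-(1+x)e^{-x}\big]\Big\}.
\end{equation}
Inserting $E_i=\lambda\|g_i\|^2e^{-l/\lambda}$ into Eq. (\ref{area}) gives the area per unit resonance yield,
\begin{equation}
d_i\equiv\frac{D_i}{\lambda\|g_i\|^2}=\frac{y_i}{1+y_i}\,(S_i-S_X),
\label{closed}
\end{equation}
where $y_i=(\sigma_X-\sigma_i)\rho_0\lambda$ and $S_X=\Phi(\sigma_XT_0+2R_A/\lambda)$. By Eq. (\ref{area2}), the transparency for the resonance yield in the di-$J/\psi$ channel is $S_A=S_1-d_1$. It tends to $S(\sigma_X)$ as $\lambda\to\infty$. The excitation functions and momentum distributions of Ref. [7] are corrected by replacing $I_V$ with $AS_A$, evaluated at the momentum in question.

We take $R_A=1.2A^{1/3}$ fm. Then $\rho_0=0.1382$ fm$^{-3}$, and $T_0=0.759$ and 1.886 fm$^{-2}$ for $^{12}$C and $^{184}$W. As a check, for $^{238}$U without decays the adjacent scenarios (\ref{scen}) differ by 32\% and 26\%, the values reported in Ref. [7].

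Following that work, we use $\sigma_{J/\psi N}=3.5$ mb, so $\sigma_1=7$ mb. Its scaling with the squared size gives 17.7 mb for a charmonium of size 0.9 fm. This is also the size of the $\psi(2S)$ [15], so we take $\sigma_2=21.2$ mb. Other estimates of $\sigma_{\psi(2S)N}$ range from 12 to 20 mb [16--18]. The equality $\sigma_2=\sigma^{\rm mol}$ is only a feature of this benchmark, since Eq. (\ref{lever}) holds for any value of $\sigma_2$ measured in the wings.

\begin{table}[ht]
\centering
\begin{tabular}{cl|ccc|ccc}
\hline
$\lambda$, fm & scenario & $S_A$ & $T_A$ & $\sigma_{\rm app}$, mb & $d_1$ & $d_2$ & Eq. (\ref{lever}), mb\\
\hline
$\infty$ & compact & 0.544 & 0.711 & 10.0 & 0.0964 & $-0.2114$ & 9.7--10.1\\
 & hybrid & 0.417 & 0.624 & 15.6 & 0.2238 & $-0.0840$ & 15.2--15.8\\
 & molecule & 0.333 & 0.566 & 21.2 & 0.3078 & 0 & 21.2\\
\hline
11 & compact & 0.565 & 0.732 & 9.3 & 0.0755 & $-0.1620$ & 9.8--10.2\\
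 & hybrid & 0.459 & 0.671 & 13.4 & 0.1810 & $-0.0668$ & 15.3--15.9\\
 & molecule & 0.385 & 0.629 & 17.5 & 0.2557 & 0 & 21.2\\
\hline
5 & compact & 0.581 & 0.747 & 8.7 & 0.0591 & $-0.1244$ & 9.8--10.2\\
 & hybrid & 0.494 & 0.706 & 11.9 & 0.1461 & $-0.0531$ & 15.4--15.9\\
 & molecule & 0.429 & 0.675 & 14.9 & 0.2115 & 0 & 21.2\\
\hline
\end{tabular}
\caption{Results for $^{184}$W. $T_A$ is $S_A$ divided by its value for $^{12}$C. The apparent cross section $\sigma_{\rm app}$ solves $S(\sigma_{\rm app})=S_A$, so it is the value inferred when decays are neglected. The last column is the interval given by the two-channel rule, which does not use $\lambda$.}
\end{table}

Table 1 shows that the decays change the interpretation of the transparency. For $\lambda=5$ fm, a pure molecule appears to have $\sigma_X=14.9$ mb, that is, a molecular probability of 44\%. The ratio $T_A$ of the hybrid, 0.706, is then almost the long-lived compact value, 0.711. Even for $\lambda=11$ fm, the molecule has nearly the same $T_A$ as the long-lived hybrid. The spread of $T_A$ between the extreme scenarios falls from 26\% without decays to 11\% at $\lambda=5$ fm.

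The two-channel rule is free of this bias. The limits (\ref{runi}) are $0.519\le r\le0.613$ for $^{184}$W and $0.712\le r\le0.782$ for $^{12}$C. For every decay law and every $\sigma_X$ between 7 and 21.2 mb, Eq. (\ref{width}) then gives
\begin{equation}
\delta\sigma_X<0.59~{\rm mb}\quad(^{184}{\rm W}),\qquad \delta\sigma_X<0.34~{\rm mb}\quad(^{12}{\rm C}).
\end{equation}
These lengths are to be compared with the spacing of 5.6 mb between scenarios. The derivative of Eq. (\ref{lever}) with respect to $\ln R$ is at most $\sigma_{21}/4$, so the present error on $R$ adds less than 1.3 mb. For a coherent mixture with given $\sigma^{4c}=10$ mb and $\sigma^{\rm mol}=21.2$ mb, the limits (\ref{rmix}) confine $\bar\beta^2$ to an interval shorter than 0.21 on tungsten and 0.11 on carbon.

The separation of the scenarios does not rely on a sharp nuclear surface. Let $Q=RD_1/|D_2|$. For any centrosymmetric density, Eqs. (\ref{lever}) and (\ref{rgen}) give
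\begin{equation}
\begin{array}{ll}
Q\le(3/11.2)\,e^{\sigma_{21}T_0/2} & \mbox{for the compact state},\\
8.6/5.6\le Q<\infty & \mbox{for the hybrid},\\
D_2=0 & \mbox{for the molecule}.
\end{array}
\end{equation}
These cases are disjoint when $T_0<2.45$ fm$^{-2}$. A spherical Woods--Saxon density with a central value of 0.17 fm$^{-3}$ and a half-density radius up to 6.8 fm has $T_0\lesssim2.3$ fm$^{-2}$. This covers the targets up to uranium.

To illustrate the bound (\ref{opt}), let the di-$J/\psi$ spectrum on the proton be a Lorentzian on a flat, non-interfering continuum, with a total peak height $\xi$ times the continuum. Then
\[
O=\|B_1\|\,\frac{\sqrt\xi-2i\lambda q}{1-2i\lambda q},\qquad
\frac{|o_1|^2}{\|a_1\|^2}=\frac{\sqrt\xi-1}{\sqrt\xi+1}.
\]
For $\xi=9$ this ratio is $1/2$, so $\sigma_1^*$ solves $d_1(\sigma_1^*)=2d_1(\sigma_X)$. A compact state with $\lambda=5$ fm on tungsten then gives $\sigma_X\le\sigma_1^*\approx13.6$ mb. The di-$J/\psi$ channel alone would exclude both other scenarios, although the analysis uses no knowledge of whether the continuum interferes.

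The results are exact within the stated model, and three practical limitations should be kept in mind.

First, the areas extend over all masses. The $J/\psi\psi(2S)$ spectrum begins at 6.783 GeV, only about 100 MeV below the peak, so assumption (b) is least accurate in this channel. In addition, production on a free nucleon ends at $M=7.22$ GeV for 35 GeV photons and at 7.78 GeV for 40 GeV photons. The tails must therefore be extrapolated, and higher energies are preferable. We have not bounded the resulting error in general.

Two observations bear on this error. If $\hat\sigma_X=\hat\sigma_2$, then $N_2^A=S_2N_2^p$ at each mass even for a mass-dependent coupling to channel 2, because $\phi$ and $\chi_2$ acquire the same attenuation factor. Also, without a continuum and real parts, the tails can be avoided in our benchmark. At $q=0$, Eq. (\ref{amp}) gives
\begin{equation}
\frac{N_i^A(0)}{N_i^p(0)}=\frac{S_i+2y_i\,\Phi\big[(\sigma_i+\sigma_X)T_0/2+R_A/\lambda\big]+y_i^2S_X}{(1+y_i)^2}.
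\end{equation}
Using $S_i$ minus this ratio in place of $d_i$, the two-channel rule returns 9.9--10.3 mb and 15.4--16.0 mb for the compact and hybrid states on tungsten at $\lambda=5$ fm. This is a check in an example and not a general bound.

Second, the two-channel rule needs the $X(6900)$ to be isolated, or its neighbors to be subtracted. Otherwise one has the sign test (\ref{area}) and the bound (\ref{opt}), for a cross section common to the overlapping states.

Third, the gain is in systematic rather than statistical accuracy. Table 1 shows that differences of about 0.05--0.1 in $d_i$ must be resolved, and this includes the less abundant $J/\psi\psi(2S)$ channel.

\section*{4. Epilogue}

We have studied $X(6900)$ photoproduction on nuclei with its finite lifetime, the absorption of its decay products and the continuum all taken into account. Neglecting the decays lowers the inferred absorption cross section by up to 30\% in the cases considered, which is enough to turn a molecule into an apparent hybrid. The area between the nuclear and the rescaled proton spectra is independent of the continuum and of the real parts of the forward amplitudes, and its sign compares the resonance with its decay products. For an isolated resonance, the two observed channels fix the cross section without knowledge of the width, the decay law or the production rate. The remaining interval is below 0.6 mb for uniform carbon and tungsten nuclei, and the three benchmark scenarios stay distinct for diffuse densities. For overlapping resonances, the minimum-phase amplitude gives the optimal bound that the area and the proton spectrum allow. A search for the structure of the $X(6900)$ at the electron-ion colliders should therefore record both two-charmonium spectra, including their wings, on the proton and on a nucleus.

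\end{document}
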